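\documentclass[10pt]{amsart}

\usepackage{amssymb, amsfonts, amsthm, hyperref}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SLc}{\mathrm{SL^c}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\thc}{\mathrm{th}}
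\newcommand{\id}{\mathrm{id}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\unit}{\mathbb{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Smk}{\mathcal{S}m_S}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rightiso}{\xrightarrow{\simeq}}

\begin{document}

\title{SL-orientations are determined in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F42; Secondary 55N22, 55R40}

\begin{abstract}
We classify the normalized $\SL$- and $\SLc$-orientations of an arbitrary motivic commutative ring spectrum over a quasi-compact quasi-separated base. An $\SL$-orientation amounts to one natural class of rank two bundles subject to one identity on triples of line bundles. An $\SLc$-orientation requires one more class and one more identity. It follows that the sheaf hypothesis in Ananyevskiy's existence and uniqueness theorem can be weakened to the vanishing of some coefficient groups. Neither identity is redundant; in particular, $\MSL$ has no $\SLc$-orientation at all.
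\end{abstract}

\maketitle

\section{Introduction}

An orientation of a motivic ring spectrum is a multiplicative system of Thom classes for vector bundles, and it is specified by a single class on $\PP^\infty$ \cite{Pa03}. Theories such as Chow--Witt groups and hermitian $\mathrm{K}$-theory only have Thom classes for bundles with some extra structure: a trivialization of the determinant, or a square root of it. These are the $\SL$- and $\SLc$-orientations of Panin and Walter \cite{PW10}. Their definition involves bundles of all ranks, and the usual splitting principle is not available to reduce the amount of data.

Ananyevskiy proved that a commutative ring spectrum $A$ has unique normalized $\SLc$- and $\SL$-orientations if $A^{0,0}(-)$ is a Zariski sheaf \cite[Theorem~5.3, Corollary~5.4]{An20}. He also gave every $\SL$-oriented theory Thom isomorphisms for $\SLc$-bundles, and asked whether they are multiplicative \cite[Theorem~4.3, Remark~4.4]{An20}. When the Hopf element $\eta$ is invertible, Haution showed that every $\SL$-orientation extends uniquely to an $\SLc$-orientation \cite[Proposition~3.2.8]{Hau22}; see also \cite{BW25}. Nandy and Zolotarev \cite{NZ26} answered Ananyevskiy's question and showed that $\MSL\to\MSL^{\mathrm c}$ has $\MSL$-linear retractions, none of which is multiplicative.

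In this paper we describe all $\SL$- and $\SLc$-orientations, with no hypothesis on $A$. For a rank $n$ bundle $E$ over $X$ put $\Sph^E=\Sigma^{-n}_{\T}\Th(E)\in\SH(X)$. A \emph{preorientation} of $A$ is a natural family of morphisms
\[
t(E)\colon \Sph^E\to A\wedge \Sph^{\det E},\qquad \operatorname{rank}E=2,
\]
which is the unit of $A$ on the trivialized bundle. Such morphisms can be composed using the product of $A$. For line bundles $L,M$ write $\mu(L,M)=t(L\oplus M)$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Let $A\in\SH(S)$ be a commutative ring spectrum.
\begin{enumerate}
\item Normalized $\SL$-orientations of $A$ are in bijection with preorientations such that, for all line bundles $L,M,N$,
\begin{equation}\label{eq:ass}
\mu(L\otimes M,N)\circ(\mu(L,M)\wedge\id)=\mu(L,M\otimes N)\circ(\id\wedge\mu(M,N)).
\end{equation}
\item Normalized $\SLc$-orientations inducing a given $\SL$-orientation are in bijection with natural families $s(L)\colon\Sph^{L^{\otimes 2}}\to A$ such that $s(\triv)$ is the unit and, for all line bundles $L,M$,
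\begin{equation}\label{eq:sq}
s(L\otimes M)\circ\mu(L^{\otimes 2},M^{\otimes 2})=s(L)\wedge s(M).
\end{equation}
\end{enumerate}
\end{theorem}
\noindent If $A$ is $\GL$-oriented, then \eqref{eq:ass} is a $2$-cocycle condition on its formal group, and part~(1) is the motivic form of the description of ring maps out of $\MSU$ by Ando, Hopkins and Strickland \cite{AHS01}. That description is the model for our statement. For general $A$ there is no formal group, and characteristic classes are not detected on sums of line bundles. We construct the Thom classes by descent along $\Gr(2,E)\to X$. The obstruction to descent has a part with coefficients in the cone of $\eta$, which we kill by torus localization. The remaining part is a polynomial in a Pontryagin class, and we kill it by a Vandermonde argument.

Put $A_n=A^{-2n,-n}(S)$ and $A'_n=A^{1-2n,-n}(S)$.

\begin{theorem}[Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:separated}]
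Suppose that $A_n=A'_n=0$ for $n\ge2$. Then $A$ has a unique normalized $\SL$-orientation, and its normalized $\SLc$-orientations form a torsor under $A_1$. All these groups, including $A_1$, vanish if $A^{0,0}(-)$ is a separated presheaf in the Zariski topology.
\end{theorem}
\noindent This contains Ananyevskiy's theorem, and its hypothesis involves only the cohomology of the base. We also list the $\SLc$-orientations when $\eta$ or $2$ is invertible, which gives necessary and sufficient conditions for uniqueness in terms of coefficient groups (Theorem~\ref{thm:periodic} and Corollary~\ref{cor:half}). For general $A$ we do not have a criterion in terms of coefficient groups alone, and one has to solve \eqref{eq:ass} and \eqref{eq:sq}.

For the existence of Thom isomorphisms neither identity is needed.

\begin{theorem}[Theorem~\ref{thm:thom}]
A commutative ring spectrum has natural normalized Thom classes, not necessarily multiplicative, for all $\SLc$-bundles if and only if it has them for $\SL$-bundles of rank three, if and only if it has a preorientation.
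\end{theorem}
\noindent By analogy with $\GL$-orientations one could hope that such classes can always be made multiplicative. This is true when $2$ is invertible. Integrally it fails at both steps.

\begin{theorem}[Theorems~\ref{thm:MSL} and~\ref{thm:noSL}]
\leavevmode
\begin{enumerate}
\item Over a nonempty base, $\MSL$ admits no normalized $\SLc$-orientation.
\item Over $\Spec\mathbb{C}$ there is a commutative ring spectrum which has a preorientation but no normalized $\SL$-orientation.
\end{enumerate}
\end{theorem}
\noindent The retractions considered in \cite{NZ26} extend the tautological $\SL$-orientation of $\MSL$. Part~(1) says that none of its other $\SL$-orientations extends either, so the classes of $\SL$-orientable and of $\SLc$-orientable spectra are different.

Section~\ref{sec:natural} sets up the language of natural classes, and Section~\ref{sec:pre} restates orientations in it. In Section~\ref{sec:grass} we extract from a preorientation what we need about Grassmann bundles. The classification is proved in Section~\ref{sec:main} and applied in Section~\ref{sec:coeff}. The last section contains the two counterexamples.

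We keep the following conventions. Vector bundles have constant rank.

\medskip
\begin{tabular}{l|l}
$S$ & a quasi-compact quasi-separated (qcqs) scheme\\
$\Smk$ & the category of qcqs smooth $S$-schemes\\
$\SH(X)$ & the motivic stable homotopy category of $X$, with unit $\unit$\\
$A$ & a commutative ring spectrum, i.e.\ a commutative monoid in $\SH(S)$\\
$\triv$, $\T$ & the trivialized line bundle and its Thom spectrum\\
$\Gr(r,E)$ & the scheme of rank $r$ quotients of $E$; $\PP(E)=\Gr(1,E)$\\
$H$ & the line bundle $\mathcal{O}(1)$ on $\PP^1$
\end{tabular}

\section{Natural classes}\label{sec:natural}

\begin{definition}
For $X\in\Smk$ and $M,N\in\SH(X)$ put
\[
[M,N]_X=\operatorname{Hom}_{\SH(X)}(M,A\wedge N).
\]
Here and below pullbacks are omitted from the notation. The product of $A$ makes these groups the morphisms of a symmetric monoidal category $\mcA(X)$, equivalent to the category of free $A$-modules in $\SH(X)$. We have $[\Th(E),\T^n]_X=A^{2n,n}(\Th(E))$, and $\wedge$ is the cup product.
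\end{definition}

A morphism of $\mcA(X)$ is invertible if and only if the induced map $A\wedge M\to A\wedge N$ is, so invertibility is Zariski local. Endomorphisms of a $\wedge$-invertible object are scalars from $A^{0,0}(X)$. For a smooth $f\colon Y\to X$, $M\in\SH(Y)$ and $N\in\SH(X)$ we have $[M,N]_Y=[f_\sharp M,N]_X$.

We write $e(E)\colon\unit\to\Th(E)$ for the morphism given by the zero section, and also for its smash product with an identity morphism. Any other section gives the same morphism, so $e(E)=0$ if $E$ has a nowhere vanishing section.

\begin{lemma}\label{lem:nil}
If $c\colon\unit\to K$ in $\SH(X)$ vanishes on each member of an open cover $X=U_1\cup\dots\cup U_k$, then $c^{\wedge k}=0$.
\end{lemma}
\begin{proof}
The morphism $c$ factors through each $X/U_i$, and $\bigwedge_i X/U_i=0$.
\end{proof}

\begin{definition}
A smooth morphism $f\colon Y\to X$ in $\Smk$ is \emph{split} if $f_\sharp\unit\to\unit$ has a section in $\mcA(X)$. Split morphisms are closed under composition and base change, and include torsors under vector bundles.
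\end{definition}

\begin{lemma}\label{lem:descent}
If $f\colon Y\to X$ is split and $M,N\in\SH(X)$, then
\[
[M,N]_X\to[M,N]_Y\rightrightarrows[M,N]_{Y\times_XY}
\]
is an equalizer.
\end{lemma}
\begin{proof}
Let $\sigma$ be a section of $\pi\colon f_\sharp\unit\to\unit$. It gives a retraction of the first map. If $\alpha\circ(\id\wedge\pi)=\alpha\circ(\pi\wedge\id)$, then precomposing with $\id\wedge\sigma$ gives $\alpha=\alpha\circ\sigma\circ\pi$.
\end{proof}

\begin{definition}
Let $M(E)$ and $N(E)$ be smash products of objects of $\SH(S)$ with powers of Thom spectra of bundles associated with $E$. A \emph{natural class} of rank $r$ bundles is a family $\alpha(E)\in[M(E),N(E)]_X$, given for all rank $r$ bundles $E$ over all $X\in\Smk$, which is compatible with pullbacks and with isomorphisms of bundles. We use the same term for tuples of bundles and for bundles with additional structure.
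\end{definition}

By local triviality, a natural class which is invertible on the trivialized bundle is always invertible.

\begin{lemma}\label{lem:universal}
Evaluation on the tautological quotients identifies natural classes of rank $r$ bundles with compatible families of classes on the Grassmannians $\Gr(r,n)=\Gr(r,\triv^{\oplus n})$, $n\ge r$. A natural class of a tuple of bundles is determined by its values on products of Grassmannians.
\end{lemma}
\begin{proof}
Let $E$ have rank $r$ and be trivial on $k$ opens covering $X$. Let $V$ be the total space of $\mathcal{H}om(\triv^{\oplus r},E)$ and $I\subset V$ the open subscheme of isomorphisms. The morphism $c\colon\unit\simeq V_+\to V/I$ vanishes wherever $E$ is trivial, so $c^{\wedge k}=0$. The fiber of $c^{\wedge k}$ is $Y_+$, where $Y\subset V^k$ is the locus where some component lies in $I$. Hence $Y\to X$ is split, and over $Y$ the bundle $E$ is a quotient of a trivial one. This proves both uniqueness assertions.

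Now take a compatible family. If $E$ admits a surjection $u\colon\triv^{\oplus n}\to E$, define $\alpha(E)$ by pullback. Let $u'$ be another surjection. After adding zeros we may assume that it has the same length. Consecutive terms of
\[
(u,0),\quad(u,u'),\quad(0,u'),\quad(u',u'),\quad(u',0)
\]
are joined by linear homotopies through surjections. So $\alpha(E)$ is independent of $u$, and is natural for such bundles. For general $E$ the class obtained over $Y$ descends to $X$ by Lemma~\ref{lem:descent}. Its naturality can be checked after pullback along split morphisms.
\end{proof}

\begin{definition}
For $E$ of rank $n$ put $\Sph^E=\Th(E)\wedge(\T^{-1})^{\wedge n}$. Shuffling the factors gives associative identifications $\Sph^E\wedge\Sph^F=\Sph^{E\oplus F}$, and $\Sph^{\triv}=\unit$. An isomorphism of bundles $\varphi$ induces an isomorphism $\Sph^\varphi$. For an invertible function $u$ put $\langle u\rangle=\Sph^{u\cdot\id_\triv}$.

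An \emph{$\SL$-bundle} is a pair $(E,\lambda\colon\det E\rightiso\triv)$, and an \emph{$\SLc$-bundle} is a triple $(E,L,\lambda\colon\det E\rightiso L^{\otimes2})$. Taking $L=\triv$ turns the former into the latter. For $G=\SL$ or $\SLc$, \emph{natural normalized Thom classes} are natural classes $\thc(\mcE)\in[\Sph^E,\unit]_X$ of $G$-bundles which are the identity on trivialized $G$-bundles. They form a \emph{normalized $G$-orientation} if $\thc(\mcE\oplus\mcE')=\thc(\mcE)\wedge\thc(\mcE')$. This restates \cite[Definition~3.3]{An20}.
\end{definition}

If $E,F$ have ranks $m,n$ and $c\colon E\oplus F\to F\oplus E$ is the flip, then
\begin{equation}\label{eq:signs}
\begin{aligned}
\Sph^c&=\langle-1\rangle^{mn}\cdot(\text{flip of }\Sph^E\wedge\Sph^F),\\
\det c&=(-1)^{mn}\cdot(\text{flip of }\det E\otimes\det F).
\end{aligned}
\end{equation}
The first sign comes from permuting the copies of $\T^{-1}$.

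\section{Orientations and preorientations}\label{sec:pre}

\begin{definition}
A \emph{preorientation} of $A$ is a natural class $t(E)\in[\Sph^E,\Sph^{\det E}]_X$ of rank two bundles with $t(\triv\oplus\triv)=\id$. For line bundles put $\mu(L,M)=t(L\oplus M)$. We call $t$ \emph{associative} if \eqref{eq:ass} holds. For $a\in[\Sph^E,\Sph^{\det E}]_X$ and $b\in[\Sph^F,\Sph^{\det F}]_X$ put
\[
a*b=\mu(\det E,\det F)\circ(a\wedge b)\in[\Sph^{E\oplus F},\Sph^{\det(E\oplus F)}]_X.
\]
Writing $1_L$ for the identity of $\Sph^L$, we have $t(L\oplus M)=1_L*1_M$.
\end{definition}

\begin{lemma}\label{lem:star}
Let $t$ be a preorientation. The flip $E\oplus F\cong F\oplus E$ carries $a*b$ to $b*a$. If $t$ is associative, then $*$ is associative and $\mu(L,\triv)=\mu(\triv,L)=\id$.
\end{lemma}
\begin{proof}
The automorphisms $\operatorname{diag}(u,1)$ and $\operatorname{diag}(1,u)$ of $L\oplus\triv$ have the same determinant. Since $t(L\oplus\triv)$ is natural and invertible, $\Sph^{u\cdot\id_L}=\langle u\rangle$ in $\mcA(X)$. Thus the two signs in \eqref{eq:signs} cancel, and the first claim says that $\mu(\det E,\det F)$ commutes with the flips of the smash and tensor products. By the same cancellation, this is the naturality of $t$ for the flip of $\det E\oplus\det F$.

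Associativity of $*$ is immediate from \eqref{eq:ass}. For the triples $(L,\triv,\triv)$ and $(\triv,\triv,L)$, that identity says that the invertible morphisms $\mu(L,\triv)$ and $\mu(\triv,L)$ are idempotent.
\end{proof}

\begin{definition}
A \emph{multiplicative family} consists of natural classes $\tau(E)\in[\Sph^E,\Sph^{\det E}]_X$ of bundles of all ranks, equal to the identity on line bundles and on trivialized bundles, such that
\[
\tau(E\oplus F)=\tau(\det E\oplus\det F)\circ(\tau(E)\wedge\tau(F)).
\]
\end{definition}

\begin{lemma}\label{lem:families}
The formula $\thc(E,\lambda)=\Sph^\lambda\circ\tau(E)$ gives a bijection from multiplicative families to normalized $\SL$-orientations.
\end{lemma}
\begin{proof}
The formula defines an orientation because $\tau$ is natural and $\tau(\triv\oplus\triv)=\id$. Conversely, let an orientation be given and put $D=\det E$. Thom classes are invertible, so there is a unique $\tau(E)$ with
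\begin{equation}\label{eq:deftau}
\thc(E\oplus D^\vee)=\thc(D\oplus D^\vee)\circ(\tau(E)\wedge\id).
\end{equation}
It is natural, and is the identity on line bundles and trivialized bundles. If the orientation comes from a multiplicative family, then that family satisfies \eqref{eq:deftau}, so we recover it.

We have $\thc(E,u\lambda)=\langle u\rangle\thc(E,\lambda)$ by \cite[Lemma~7.3]{An20}, so the signs in \eqref{eq:signs} cancel again. In other words, the Thom class of a direct sum, viewed as a morphism from the smash product of the spheres attached to a trivialization of the tensor product of the determinants, does not depend on the order of the summands. Let $G$ be a bundle with a trivialization of $D\otimes\det G$. Computing $\thc(E\oplus G\oplus D\oplus D^\vee)$ in two ways gives
\[
\thc(E\oplus G)\wedge\thc(D\oplus D^\vee)=\thc(E\oplus D^\vee)\wedge\thc(D\oplus G),
\]
after permuting the smash factors. Write the same identity with $D$ in place of $E$, and precompose it with $\tau(E)$. The right-hand sides of the two identities agree by \eqref{eq:deftau}. Comparing the left-hand sides we get
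\begin{equation}\label{eq:replace}
\thc(E\oplus G)=\thc(D\oplus G)\circ(\tau(E)\wedge\id).
\end{equation}
For $G=0$ this reads $\thc(E,\lambda)=\Sph^\lambda\circ\tau(E)$. To see that $\tau$ is multiplicative, compute $\thc(E\oplus F\oplus\det(E\oplus F)^\vee)$ by \eqref{eq:replace} in two ways: apply it to the summand $E\oplus F$, or apply it successively to $E$, $F$ and $\det E\oplus\det F$.
\end{proof}

\section{The cone of the Hopf map and Grassmann bundles}\label{sec:grass}

In this section $t$ is a preorientation, not necessarily associative. The computations below have the same shape as Yang's splitting of Milnor--Witt motives into Tate motives and cones of $\eta$ \cite{Ya20}; for $\eta$-periodic theories compare \cite{An15}. The idea that coning off $\eta$ makes a special linear theory behave like an oriented one goes back to Conner and Floyd \cite{CF66}, see \cite{Zo24} for the motivic version. Here we have to work without an orientation, since it is yet to be constructed.

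We also regard $t(E)$ as an isomorphism $\Th(E)\to\Th(\det E)\wedge\T$ in $\mcA(X)$. For a line bundle $L$, the complements of the zero sections of $L$ and $L^\vee$ are canonically isomorphic, so $\Th(L)\cong\Th(L^\vee)$ naturally \cite[Lemma~4.1]{An20}. Composing with $t(L\oplus L^\vee)$ gives a natural isomorphism $\kappa(L)\colon\Th(L\oplus L)\to\T^2$. For $E$ of rank two, $t(E)\wedge t(E)$ and $\kappa(\det E)$ give a natural isomorphism $\nu(E)\colon\Th(E\oplus E)\to\T^4$. Put
\[
y(L)=\kappa(L)\circ e(L\oplus L)\in A^{4,2}(X),\qquad p(E)=\nu(E)\circ e(E\oplus E)\in A^{8,4}(X).
\]
These classes are central, and they are nilpotent by Lemma~\ref{lem:nil}.

Let $C\in\SH(S)$ be the Thom spectrum of $H$ over $\PP^1$. It is the suspension spectrum of the pointed $\PP^2$, that is, the cone of the Hopf map.

\begin{lemma}\label{lem:gamma}
There is a natural class of line bundles $\gamma(L)\in[\Th(L),C]_X$ such that $\gamma(H)\in[\Th(H),C]_{\PP^1}=[C,C]_S$ is the identity. There is also an invertible natural class $\theta(L)\in[C\wedge\Th(L),C\wedge\T]_X$.
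\end{lemma}
\begin{proof}
Over $X\times\PP^1$ the classes $t(L\oplus H)$ and $\kappa(L\otimes H)$ give an isomorphism $\beta\colon\Th(L\oplus H)\wedge\Th(L\otimes H)\to\T^3$. Put
\[
\omega(L)=\beta\circ e(L\otimes H)\in[\Th(L\oplus H),\T^3]_{X\times\PP^1}=[\Th(L)\wedge C,\T^3]_X.
\]
For $(X,L)=(\PP^1,H)$ this is a pairing $\omega\in[C\wedge C,\T^3]_S$. We claim that its adjoint $C\to\T^3\wedge C^\vee$ is invertible in $\mcA(S)$.

Let $C_0,C_\infty\subset C$ be the fibers over $0,\infty\in\PP^1$. They are isomorphic to $\T$, with quotients $\T^2$. Represent $e(H\boxtimes H)$ by the section $\sigma$ cutting out the diagonal of $\PP^1\times\PP^1$. Since $\sigma$ does not vanish at $(0,\infty)$, this factors $\omega$ through $(C\wedge C)/(C_0\wedge C_\infty)$. We obtain a morphism of distinguished triangles
\[
\xymatrix{
C_0\ar[r]\ar[d]&C\ar[r]\ar[d]&C/C_0\ar[d]\\
A\wedge\T^3\wedge(C/C_\infty)^\vee\ar[r]&A\wedge\T^3\wedge C^\vee\ar[r]&A\wedge\T^3\wedge C_\infty^\vee.
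}
\]
The left arrow is adjoint to the pairing on $C_0\wedge(C/C_\infty)$ obtained by restriction to $\{0\}\times\PP^1$. There $\sigma$ has a single simple zero, at $0$, and $\PP^1-0$ contracts onto $\infty$. So purity identifies this pairing with the fiber of $\beta$ at $(0,0)$, which is invertible. In the same way the right arrow corresponds to the fiber of $\beta$ at $(\infty,\infty)$. Extending the vertical arrows $A$-linearly and applying the five lemma proves the claim.

Define $\gamma(L)$ by $\omega\circ(\gamma(L)\wedge\id_C)=\omega(L)$. It is natural, and $\gamma(H)$ is the identity. Finally put
\[
\theta(L)=(\gamma(H\otimes L)\wedge\id_\T)\circ t(H\oplus L)\in[\Th(H\oplus L),C\wedge\T]_{\PP^1\times X}.
\]
This group is $[C\wedge\Th(L),C\wedge\T]_X$. The class $\theta(\triv)$ is invertible, hence so is every $\theta(L)$.
\end{proof}

\begin{definition}
Let $f\colon Y\to X$ be smooth and $M\in\SH(Y)$. A finite family $b_k\in[M,K_k]_Y$ with $K_k\in\SH(X)$ is a \emph{basis} of $M$ over $X$ if it induces an isomorphism $f_\sharp M\to\bigoplus K_k$ in $\mcA(X)$. Equivalently, for every $N\in\SH(X)$, each element of $[M,N]_Y$ is uniquely of the form $\sum a_k\circ b_k$ with $a_k\in[K_k,N]_X$. For $M=\unit$ we speak of a basis of $Y$. Being a basis is Zariski local on $X$ and stable under base change.
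\end{definition}

\begin{lemma}\label{lem:gysin}
Let $Y\to X$ be smooth. Let $Z\subset Y$ be the zero locus of a section of a bundle $V$, transversal to the zero section over $X$, and put $U=Y-Z$. Let $M=K\wedge\Th(W)$, with $K\in\SH(X)$ and $W$ a bundle on $Y$. Suppose that classes $b_k$ on $Y$ restrict to a basis of $M|_U$.
\begin{enumerate}
\item If $N\in\SH(X)$, $\xi\in[M\wedge\Th(V),N]_Y$ and $\xi\circ e(V)=0$, then $\xi|_Z=0$.
\item If classes $b'_l$ on $Y$ restrict to a basis of $(M\wedge\Th(V))|_Z$, then the $b_k$ and the $b'_l\circ e(V)$ form a basis of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restriction to $U$ is surjective for all $N$, so the Gysin sequence breaks into short exact sequences
\[
0\to[M\wedge\Th(V),N]_Z\xrightarrow{i_*}[M,N]_Y\to[M,N]_U\to0.
\]
Functoriality of purity, applied to the section, gives $i_*(\xi|_Z)=\xi\circ e(V)$. Both claims follow.
\end{proof}

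\begin{lemma}\label{lem:bases}
Let $E$ be a bundle over $X$. Denote by $L$ and $Q$ the tautological quotients on $\PP(E)$ and $\Gr(2,E)$, and put $D=\det Q$.
\begin{enumerate}
\item If $E$ has rank $2m$, the classes $y(L)^i\gamma(L)$, $0\le i<m$, are a basis of $\Th(L)$ on $\PP(E)$.
\item If $E$ has rank $2m+1$, the classes $1$ and $y(L)^i\gamma(L)e(L)$, $0\le i<m$, are a basis of $\PP(E)$.
\item If $E$ has rank $2m$, a basis of $\Gr(2,E)$ is given by the $p(Q)^j$, $0\le j<m$, together with
\[
p(Q)^jy(D)^i\gamma(D)e(D),\qquad p(Q)^jy(D)^i\gamma(D)t(Q)e(Q)
\]
for $i,j\ge0$, $i+j<m-1$. The displayed classes take values in objects $C\wedge\T^r$ with $r\ge0$.
\item If $E$ has rank $2$, the classes $\id_C$ and $\theta(L)e(L)$ are a basis of $C$ on $\PP(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $E$ is trivial. Each step is an application of Lemma~\ref{lem:gysin}(2).

(1) For $m=1$ this is Lemma~\ref{lem:gamma}. For $m>1$, two coordinates give a section of $L\oplus L$ with $Z=\PP^{2m-3}$, and $U$ is a vector bundle over a line $\PP^1$. Use $\gamma(L)$ on $U$. On $Z$ use the basis given by induction, multiplied by $\kappa(L)$.

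(2) One coordinate gives a section of $L$ with $Z=\PP^{2m-1}$ and $U=\A^{2m}$. Use $1$ on $U$ and (1) on $Z$.

(3) The case $m=1$ is trivial. On $\Gr(2,n)$, $n\geq 3$, the last coordinate gives a section of $Q$ with $Z=\Gr(2,n-1)$. Here $U$ is a vector bundle over $\PP^{n-2}$, and $Q=L\oplus\triv$ on its zero section. Let $b$ run over the basis of $\Gr(2,2m-2)$ given by induction. For $n=2m-1$, using (1) on $U$, we obtain the basis
\[
y(D)^i\gamma(D)t(Q)\quad(i<m-1),\qquad b\cdot\nu(Q)e(Q)
\]
of $\Th(Q)$. For $n=2m$ use this basis on $Z$ and (2) on $U$.

(4) Take $Z$ to be a point of $\PP^1$. Use $\id_C$ on $U$ and $\theta(L)$ on $Z$.
\end{proof}

\begin{corollary}\label{cor:splitting}
For every bundle $E$ over $X$ there is a split morphism $X'\to X$ over which $E$ is a direct sum of rank two bundles and at most one line bundle.
\end{corollary}
\begin{proof}
The bases in (2) and (3) contain $1$. So $\PP(E)\to X$ is split in odd rank, and $\Gr(2,E)\to X$ is split in positive even rank. Pass to the torsor of splittings of the tautological quotient and use induction on the rank.
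\end{proof}

\begin{lemma}\label{lem:cancel}
Let $N\in\SH(S)$.
\begin{enumerate}
\item A natural class of line bundles $w(L)\in[C,N]_X$ with $y(L)w(L)=0$ for all $L$ is zero.
\item A natural class of rank two bundles $a(E)\in[\unit,N]_X$ with $p(E)a(E)=0$ for all $E$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma~\ref{lem:gysin}(1) to $\PP^n\subset\PP^{n+2}$ with $M=C$, $V=L\oplus L$ and $\xi=w\wedge\kappa$. Its hypothesis holds by Lemma~\ref{lem:bases}(4). Thus $w$ vanishes on every $\PP^n$, and Lemma~\ref{lem:universal} applies.

(2) Apply Lemma~\ref{lem:gysin}(1) to the two inclusions in the proof of Lemma~\ref{lem:bases}(3). From $a\cdot\nu\, e(Q)e(Q)=0$ on $\Gr(2,2m)$ we get $a\cdot\nu\, e(Q)=0$ on $\Gr(2,2m-1)$, and then $a\cdot\nu=0$ on $\Gr(2,2m-2)$. Conclude as before.
\end{proof}

\section{Orienting $A$ from rank two}\label{sec:main}

The next lemma is the main step.

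\begin{lemma}\label{lem:rigid}
Suppose that $A$ has a preorientation. Let
\[
\delta\in A^{0,0}(\Gr(2,E_1\oplus\dots\oplus E_m))
\]
be given for all $m$-tuples of rank two bundles over all $X\in\Smk$, compatibly with pullbacks and isomorphisms. Assume that
\begin{enumerate}
\item[(a)] $\delta$ vanishes on the $m$ sections given by the quotients $E_i$;
\item[(b)] whenever $E_i=L_{2i-1}\oplus L_{2i}$ for all $i$, it vanishes on the sections given by the quotients $L_a\oplus L_b$, $a<b$.
\end{enumerate}
Then $\delta=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bases}(3) we can write
\[
\delta=\sum_{j<m}a_j\,p(Q)^j+\sum_kw_k\circ b_k,
\]
where the $b_k$ are the basis elements with values in $C\wedge\T^{r_k}$. By uniqueness, $a_j\in[\T^{4j},\unit]_X$ and $w_k\in[C\wedge\T^{r_k},\unit]_X$ are natural classes of $(E_1,\dots,E_m)$.

\emph{Step 1. In the situation of \textup{(b)}, $\Delta\delta=0$ for a fixed product $\Delta$ of classes $y(L_a^\vee\otimes L_b)$ with $a\ne b$.}
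Order the Schubert cells so that the union $U_l$ of the first $l$ of them is open. The $l$-th cell is a vector bundle over $X$, and its zero section $z_l$ is one of the sections in (b). The restriction $N_l$ of its normal bundle to $z_l$ is a sum of line bundles $L_a^\vee\otimes L_b$ with $a\ne b$. Let $\Delta_l$ be the product of the classes $y$ of these summands.

Suppose that $\delta'=\Delta_{l-1}\cdots\Delta_1\delta$ vanishes on $U_{l-1}$. By purity and homotopy invariance, $\delta'|_{U_l}$ is the pushforward of a class $\xi\in[\Th(N_l),\T^d]_X$, and $\xi\circ e(N_l)=z_l^*\delta'=0$. The flip of $\Th(N_l)\wedge\Th(N_l)$ is a scalar, so also $\xi\wedge e(N_l)=0$. Hence $\Delta_l\xi=0$, and $\Delta_l\delta'$ vanishes on $U_l$. By induction $\Delta=\prod\Delta_l$ works.

\emph{Step 2. The $w_k$ vanish.}
In the situation of (b), Step~1 gives $\Delta w_k=0$. Each factor $y(L_a^\vee\otimes L_b)$ can be cancelled from this identity of natural classes. Indeed, fix $X$ and all the line bundles except $L_b$, write $L_b=L_a\otimes L$, and apply Lemma~\ref{lem:cancel}(1) over the base $X$. Thus $w_k=0$ when all the $E_i$ are sums of line bundles. By Lemma~\ref{lem:bases}(4), pullback to $\PP(E_i)$ is injective on the groups $[C,N]$. The same holds for the further pullback to the torsor of splittings. Therefore $w_k=0$ in general.

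\emph{Step 3. The $a_j$ vanish.}
Put $p_i=p(E_i)$. Now (a) gives $\sum_{j<m}a_jp_i^j=0$ for $1\le i\le m$. So each $a_j$ is annihilated by the Vandermonde determinant $\prod_{i<l}(p_i-p_l)$. It remains to show that a natural class $a$ with $(p_i-p_l)a=0$ is zero. Fix $X$ and all the bundles except $E_i$. Then $p_l^n=0$ on $X$ for some $n$. Hence $p_i^na=p_l^na=0$ for every $E_i$ over every smooth $X$-scheme. Lemma~\ref{lem:cancel}(2) over the base $X$ gives $a=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A\in\SH(S)$ be a commutative ring spectrum.
\begin{enumerate}
\item Restriction to rank two is a bijection from multiplicative families to associative preorientations. Hence normalized $\SL$-orientations are in bijection with associative preorientations.
\item Fix an $\SL$-orientation with multiplicative family $\tau$. The formula
\begin{equation}\label{eq:slc}
\thc(E,L,\lambda)=s(L)\circ\Sph^\lambda\circ\tau(E)
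\end{equation}
gives a bijection from natural classes $s(L)\in[\Sph^{L^{\otimes2}},\unit]_X$ satisfying $s(\triv)=\id$ and \eqref{eq:sq} to normalized $\SLc$-orientations inducing it.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For a multiplicative family both sides of \eqref{eq:ass} equal $\tau(L\oplus M\oplus N)$, so its restriction is associative. The restriction determines the family by Corollary~\ref{cor:splitting}. Now let $t$ be an associative preorientation. By Lemma~\ref{lem:star} the product $*$ is associative and commutative.

We construct, by induction on $m$, a natural class $\tau$ of rank $2m$ bundles with
\begin{equation}\label{eq:product}
\tau(E_1\oplus\dots\oplus E_m)=t(E_1)*\dots*t(E_m)
\end{equation}
for all rank two bundles $E_i$. Take $\tau=\id$ for $m=0$ and $\tau=t$ for $m=1$. For $E$ of rank $2m\ge4$ let $Y$ be the scheme of decompositions $E=Q\oplus K$ with $Q$ of rank two. It is a torsor under a vector bundle over $\Gr(2,E)$, so $Y\to X$ is split. Put
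\[
\alpha=t(Q)*\tau(K)\in[\Sph^E,\Sph^{\det E}]_Y.
\]

Suppose first that $E=E_1\oplus\dots\oplus E_m$. Then $\alpha=(1+\delta)\cdot t(E_1)*\dots*t(E_m)$ for a unique $\delta\in A^{0,0}(Y)=A^{0,0}(\Gr(2,E))$. On the section of $Y$ with $Q=E_i$ and $K=\bigoplus_{l\ne i}E_l$, the inductive hypothesis shows that $\alpha$ is the product of all the $t(E_l)$, in a different order. So $\delta$ satisfies condition~(a) of Lemma~\ref{lem:rigid}. If $E_i=L_{2i-1}\oplus L_{2i}$, consider the section on which $Q=L_a\oplus L_b$ and $K$ is the sum of the other line bundles. There both $\alpha$ and $t(E_1)*\dots*t(E_m)$ equal $1_{L_1}*\dots*1_{L_{2m}}$. This is condition~(b). Thus $\delta=0$, and $\alpha$ is the pullback of $t(E_1)*\dots*t(E_m)$ from $X$.

For arbitrary $E$ it follows that the two pullbacks of $\alpha$ to $Y\times_XY$ agree after base change along the split morphism of Corollary~\ref{cor:splitting}. Hence they agree. By Lemma~\ref{lem:descent}, $\alpha$ descends to a unique class $\tau(E)$. It is natural by uniqueness, and it satisfies \eqref{eq:product}.

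For $E$ of odd rank put $\tau(E)=\tau(E\oplus\triv)$. Recall that $t(L\oplus\triv)=1_L$ and $t(L\oplus M)=1_L*1_M$. So \eqref{eq:product} shows that on any direct sum of rank two bundles $E_i$ and line bundles $L_j$, the class $\tau$ is the product of the $t(E_i)$ and the $1_{L_j}$. By Corollary~\ref{cor:splitting}, $\tau(E\oplus F)=\tau(E)*\tau(F)$ for all $E,F$. Thus $\tau$ is a multiplicative family extending $t$. The last assertion follows from Lemma~\ref{lem:families}.

(2) The classes \eqref{eq:slc} are natural and restrict to the given $\SL$-orientation. They are multiplicative by \eqref{eq:sq} and the multiplicativity of $\tau$. One recovers $s$ from them by $s(L)=\thc(L^{\otimes2},L,\id)$.

Conversely, take an $\SLc$-orientation inducing the given one and define $s$ by this last formula. Put $G=(L^\vee)^{\otimes2}$. The sums of $(E,L,\lambda)$ and of $(L^{\otimes2},L,\id)$ with $(G,L^\vee,\id)$ come from $\SL$-bundles. By \eqref{eq:replace},
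\begin{align*}
\thc(E,L,\lambda)\wedge s(L^\vee)&=\thc(L^{\otimes2}\oplus G)\circ(\Sph^\lambda\tau(E)\wedge\id)\\
&=\bigl(s(L)\circ\Sph^\lambda\circ\tau(E)\bigr)\wedge s(L^\vee).
\end{align*}
Cancelling $s(L^\vee)$ gives \eqref{eq:slc}. For $E=L^{\otimes2}\oplus M^{\otimes2}$ with square root $L\otimes M$, this formula is \eqref{eq:sq}.
\end{proof}

\begin{remark}\label{rem:oriented}
Suppose that $A$ is $\GL$-oriented, with formal group law $F$. The orientation provides one pair $(t_0,s_0)$ as in the theorem. By the projective bundle theorem any other pair has the form $(f\cdot t_0,\,g\cdot s_0)$. Here $f(x,y)$ is a symmetric power series in the Chern roots and $g(x)$ is a power series in $c_1(L)$, both of total bidegree $(0,0)$ with constant term $1$. The two identities become
\begin{gather}
f(x,y)\,f(x+_Fy,z)=f(y,z)\,f(x,y+_Fz),\label{eq:f}\\
g(x+_Fy)\,f([2](x),[2](y))=g(x)\,g(y).\label{eq:g}
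\end{gather}
\end{remark}

\begin{theorem}\label{thm:thom}
For a commutative ring spectrum $A$ the following are equivalent.
\begin{enumerate}
\item $A$ has natural normalized Thom classes for all $\SLc$-bundles.
\item $A$ has natural normalized Thom classes for $\SL$-bundles of rank three.
\item $A$ has a preorientation.
\end{enumerate}
In this case $A^{*,*}(X)\cong A^{*+2n,*+n}(\Th(E))$ naturally for rank $n$ $\SLc$-bundles.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Given (2), we get classes in rank two by adding a trivial summand, and then \eqref{eq:deftau} defines a preorientation.

Assume (3). Put $\tau=\id$ in ranks at most one and $\tau=t$ in rank two. For $E$ of rank $n\ge3$ consider the scheme of decompositions $E=Q\oplus K$, where $Q$ has rank one if $n$ is odd and rank two if $n$ is even. Define $\tau(E)$ inductively as the coefficient of $1$ in the expansion of $\tau(Q)*\tau(K)$ in the basis of Lemma~\ref{lem:bases}. This is a natural class. The other basis elements factor through Euler morphisms, so they vanish at the standard decomposition of $\triv^{\oplus n}$. Hence $\tau(\triv^{\oplus n})=\id$.

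As in \cite[Theorem~4.3]{An20}, the classes $\mu(L,L)^{-1}$ and $\kappa(L)$ give a natural isomorphism $s_0(L)\colon\Sph^{L^{\otimes2}}\to\unit$. Rescale it so that $s_0(\triv)=\id$. Then \eqref{eq:slc} with $s=s_0$ proves (1). These classes are invertible, which gives the last assertion.
\end{proof}

\section{Orienting $A$ when coefficient groups vanish}\label{sec:coeff}

Recall that $A_n=A^{-2n,-n}(S)=[\T^n,\unit]_S$ and $A'_n=A^{1-2n,-n}(S)=[\T^n[-1],\unit]_S$.

\begin{theorem}\label{thm:vanishing}
Suppose that $A'_n=0$ for $n\ge2$. Then $A$ has a preorientation. If also $A_n=0$ for $n\ge2$, then $A$ has a unique normalized $\SL$-orientation, and its normalized $\SLc$-orientations form a torsor under $A_1$.
\end{theorem}
\begin{proof}
Let $M_n\in\SH(S)$ be the Thom spectrum of $\Sph^Q\wedge(\Sph^{\det Q})^{-1}$ over $\Gr(2,n)$. By Lemma~\ref{lem:universal}, a preorientation is a normalized compatible family of maps $M_n\to A$. The quotients $L\oplus\triv$ form a subscheme $\PP^{n-1}\subset\Gr(2,n+1)$ of codimension $n-1$, whose complement is a vector bundle over $\Gr(2,n)$. All bundles involved are trivial on the standard cells of $\PP^{n-1}$. By purity, for $n\ge3$ the cone of $M_n\to M_{n+1}$ is a finite extension of objects $\T^j$ with $j\ge2$. Similarly, $M_3$ is obtained from the Thom spectrum over $\PP^1\subset\Gr(2,3)$ by attaching one cell $\T^2$. On this $\PP^1$ we have $Q=H\oplus\triv$. Thus the choice $t(H\oplus\triv)=\id$ extends to a preorientation, since the obstructions lie in the $A'_j$ with $j\geq 2$.

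Assume that $A_j=0$ for $j\ge2$. Then this extension is unique, so by Lemma~\ref{lem:star} there is no other associative preorientation. The quotient of $(\PP^n)^r$ by the wedge of $r$ lines $\PP^1$ has only cells $\T^j$ with $j\ge2$. So a natural class in $A^{0,0}$ of several line bundles is determined by its values on the tuples $(\triv,\dots,H,\dots,\triv)$ over $\PP^1$. On these tuples \eqref{eq:ass} holds, since $\mu(H,\triv)=\id$ and, by commutativity, $\mu(\triv,H)=\id$. Applying this to the ratio of the two sides shows that $t$ is associative.

In the same way every natural class $s$ with $s(\triv)=\id$ satisfies \eqref{eq:sq}, because that identity holds when $L$ or $M$ is trivial. Such classes exist by the proof of Theorem~\ref{thm:thom}. They form a torsor under the group of elements with constant term $1$ in $\lim_nA^{0,0}(\PP^n)=A^{0,0}(\PP^1)$, and this group is $A_1$. Now apply Theorem~\ref{thm:main}.
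\end{proof}

\begin{lemma}\label{lem:separated}
If $A^{0,0}(-)$ is a separated presheaf in the Zariski topology, then $A_n=0$ for $n\ge1$ and $A'_n=0$ for $n\ge2$.
\end{lemma}
\begin{proof}
For $n\ge1$ the group $A_n$ is a summand of the reduced group $\widetilde A^{0,0}((\PP^1)^n)$, with base point $(1,\dots,1)$. Reduced classes vanish on the standard charts $\A^n$, which all contain the base point. So $A_n=0$.

Next, $A'_n=\widetilde A^{0,0}(\A^n-0)$. The open subset $\{x_i\ne0\}$ retracts onto the copy of $\mathbb{G}_m$ where the other coordinates are $1$. For $n\ge2$ this copy lies on an affine line in $\A^n-0$ through the base point. So reduced classes vanish on these open subsets, and $A'_n=0$.
\end{proof}

\begin{remark}
The converse fails. Over a finite field let $A$ be the square-zero extension $\mathrm{H}\Q\oplus\Sigma^{4,3}\mathrm{H}\Q$. The rational motivic cohomology of the base is concentrated in bidegree $(0,0)$, so all the groups in the lemma vanish. But $A^{0,0}(\PP^1\times\mathbb{G}_m^2)$ contains a nonzero locally trivial class, the product of $c_1(H)$ with the classes of the two coordinates.
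\end{remark}

The hypothesis of the next theorem holds if $\eta$ is invertible in $A$, and also if $A_n=0$ for all $n\ge1$. So it covers both Haution's theorem and the sheaf case.

\begin{theorem}\label{thm:periodic}
Suppose that $\widetilde A^{-2n,-n}(\PP^2)=0$ for $n\ge0$. Then every preorientation comes from a unique normalized $\SL$-orientation, which extends uniquely to a normalized $\SLc$-orientation. The set of these orientations is either empty or in bijection with $\prod_{j\ge1}A_{4j}$.
\end{theorem}
\begin{proof}
We may assume that a preorientation exists. The hypothesis says that $[C\wedge\T^n,\unit]_S=0$ for $n\ge0$. The class $\theta(H)$ gives $C\wedge C\cong(C\wedge\T)\oplus(C\wedge\T^2)$ in $\mcA(S)$. Together with Lemma~\ref{lem:bases}(2) this yields $A^{0,0}((\PP^{2m})^r)=A^{0,0}(S)$. So every natural class in $A^{0,0}$ of several line bundles is constant. Hence \eqref{eq:ass} holds automatically, $s_0$ is the only choice of $s$, and it satisfies \eqref{eq:sq}.

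Preorientations form a torsor under the natural classes in $A^{0,0}$ of rank two bundles which equal $1$ on the trivial bundle. We have $A^{0,0}(\Gr(2,2m))=\bigoplus_{j<m}A_{4j}\,p(Q)^j$ by Lemma~\ref{lem:bases}(3). Moreover $p(Q)^m=0$ there, since $Q^{\oplus2m}$ has a nowhere vanishing section. By Lemma~\ref{lem:universal} the classes in question are the series $1+\sum_{j\ge1}a_jp^j$ with $a_j\in A_{4j}$.
\end{proof}

If $2$ is invertible in $A^{0,0}(S)$, the idempotents $(1\pm\langle-1\rangle)/2$ give Morel's decomposition $A=A^+\times A^-$, where $\eta$ is zero in $A^+$ and invertible in $A^-$; see \cite[\S16.2]{CD19}.

\begin{corollary}\label{cor:half}
Suppose that $2$ is invertible in $A^{0,0}(S)$. Then $A$ has a normalized $\SLc$-orientation if and only if it has a preorientation. In this case its normalized $\SLc$-orientations are in bijection with $\prod_{n\ge1}A^+_n\times\prod_{j\ge1}A^-_{4j}$.
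\end{corollary}
\begin{proof}
Theorem~\ref{thm:periodic} applies to $A^-$, so let $A=A^+$ have a preorientation. Since $\eta=0$, the bottom cell $\gamma(\triv)\colon\T\to C$ has a retraction in $\mcA(S)$. Composing $\gamma$ with it gives normalized Thom classes for line bundles, so $A$ is $\GL$-oriented. In Remark~\ref{rem:oriented} the series $[2](x)$ is now an automorphism of $F$. Thus $g$ can be chosen arbitrarily, \eqref{eq:g} determines $f$, and this $f$ satisfies \eqref{eq:f}.
\end{proof}

Over a field, the statement for $A^+$ is in line with the comparison of $\MSL^{\mathrm c}[1/2]^+$ and $\MGL[1/2]$ in \cite{NZ26}.

\section{Two spectra that cannot be oriented}\label{sec:examples}

The spectrum $\MSL$ is $\SL$-oriented and comes with a ring map to $\MGL$; both spectra are stable under base change \cite[\S16]{BH21}.

\begin{theorem}\label{thm:MSL}
If $S$ is nonempty, then $\MSL\in\SH(S)$ has no normalized $\SLc$-orientation.
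\end{theorem}
\begin{proof}
Suppose that it has one. Push it forward to $\MGL$, and let $(f,g)$ be the series of Remark~\ref{rem:oriented} for the standard orientation of $\MGL$. Restrict their coefficients along a point $\Spec k\to S$.

The Lazard ring $\Laz$ maps isomorphically onto $\MGL^{2*,*}(k)/\text{torsion}$. Indeed, the map $\Laz\to\MGL^{2*,*}(k)$ is a rational isomorphism \cite[\S10]{NSO09}. Its composite with the Hurewicz map to $(\mathrm{KGL}\wedge\MGL)^{2*,*}(k)=\Z[\beta^{\pm1}][b_1,b_2,\dots]$ is split injective as a map of groups, by the Hattori--Stong theorem \cite{Hat66}. These two facts give the assertion. So we may regard $f$ and $g=1+g_1x+\cdots$ as series over $\Laz$. Write $x+_Fy=x+y+a_{11}xy+\cdots$, so that $g_1\in\Z a_{11}$.

We claim that $g_1=-a_{11}$. On $\PP^2_k$ the class $g(x)\,[2](x)$ is the Euler class of the $\SLc$-bundle $(\mathcal{O}(2),\mathcal{O}(1),\id)$, so it comes from $\MSL$. In $\HZ\wedge\MGL$ we have $x=h+b_1h^2$, where $h$ is the hyperplane class in motivic cohomology and $b_1$ generates $\HZ_{2,1}(\MGL)\cong\Z$. Also $a_{11}=2b_1$ there. Hence
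\[
g(x)\,[2](x)=2h+(2g_1+4b_1)h^2.
\]
The coefficient of $h^2$ lies in the image of $\HZ_{2,1}(\MSL)$. This image is zero: under the Thom isomorphism $b_1$ is dual to $\pm c_1$, and $c_1$ vanishes on $\SL$-bundles. The claim follows.

Let $R=\Z_2[[u]]$. Specialize $F$ to the formal group law of the elliptic curve $Y^2+uXY+Y=X^3$ over $R$. Then $a_{11}=-u$, so $g_1=u$, and $F$ has height two modulo $(2,u)$. The series
\[
\psi(x)=[2](x)/x=2-ux+\cdots
\]
is a regular parameter of the regular local ring $R[[x]]$, so it is prime. Putting $y=x$ in \eqref{eq:g} gives $g^2\equiv1\pmod\psi$, whence $g\equiv\pm1\pmod\psi$. If $g-1=\psi r$, then $r(0)=0$ and $u=g_1\in2R$, which is false. Therefore $g\equiv-1\pmod\psi$.

Now set $u=0$. The $2$-torsion points of $F$ in the maximal ideal of $\overline{\Z}_2$ form a group of order four. By \eqref{eq:g}, the series $g$ defines a homomorphism from this group to $\overline{\Z}_2^{\times}$. The three nonzero points are roots of $\psi$, so $g$ equals $-1$ on each of them. Since one of them is the sum of the other two, this is a contradiction.
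\end{proof}

\begin{theorem}\label{thm:noSL}
There is a commutative ring spectrum $A\in\SH(\mathbb{C})$ which has a preorientation but no normalized $\SL$-orientation.
\end{theorem}
\begin{proof}
Let $B$ be the free topological $\mathbb{E}_2$-ring on the $\mathbb{E}_0$-ring $\MSU$. It is homotopy commutative and receives a unital map from $\MSU$. Let $A$ be the image of $B$ under the lax symmetric monoidal right adjoint of complex realization, so that $A^{i,j}(X)=B^i(X(\mathbb{C}))$. The map $\MSU\to B$ gives natural normalized Thom classes for $\SL$-bundles. So $A$ has a preorientation by Theorem~\ref{thm:thom}.

Put $V=\MU_*\MSU$. By \cite[Theorem~2.50]{AHS01}, the $\MU_*$-algebra maps $V\to R$ correspond to the expressions
\[
\Theta=f(x,y)\,\frac{xy}{x+_Fy},
\]
with $f\in R[[x,y]]$ symmetric, of constant term $1$ and satisfying \eqref{eq:f}. This correspondence respects strict isomorphisms of formal group laws. Suppose that $A$ is $\SL$-oriented. The image of its class $\mu$ in $(\MU\wedge B)$-cohomology gives such a $\Theta$ over $\MU_*B$. It is invariant under the coaction of $\MU_*\MU$ because it comes from $B$. So we obtain a map of comodule algebras $V\to\MU_*B$.

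Let $P=\operatorname{Sym}_{\MU_*}(V)/(1_V-1)$. We construct a map of comodule algebras $\MU_*B\to P$. The rational homology of $B$ is a free Gerstenhaber algebra \cite{Co76}. Dividing by the ideal generated by brackets gives a map of comodule algebras $\MU_*B\otimes\Q\to P\otimes\Q$, and we must check that it carries $\MU_*B$ into $P$. Extend $1_V$ to a homogeneous basis of $V$. Then $\MU\wedge B$ is the free $\mathbb{E}_2$-algebra over $\MU$ on the other basis elements, which have positive even degrees. Send them to distinct polynomial generators of the homotopy ring of the $\mathbb{E}_\infty$-$\MU$-algebra $\MU\wedge\MU\wedge\cdots$. The resulting $\mathbb{E}_2$-map kills brackets. So rationally it is the map above, with $P$ identified with the subalgebra on the chosen generators. This subalgebra is an additive direct summand, which proves integrality.

We now have a map of comodule algebras $V\to P$, and we show that none exists. Let $R=\F_2[c]\subset R'=\F_2[b]$ with $c=b^2$. Consider the additive formal group law and its strict automorphism
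\[
\varphi(x)=x+\varepsilon(x^2+cx^8)\qquad\text{over }R[\varepsilon]/(\varepsilon^2).
\]
It acts on the base change of any comodule $W$ as $1+\varepsilon\partial$, where $\partial$ is a natural $R$-linear endomorphism of $W_R=W\otimes_{\MU_*}R$. On a comodule algebra $\partial$ is a derivation. Call an $R$-linear map out of $W_R$ \emph{fixed} if it kills the image of $\partial$.

The polynomial $v(x)=x+bx^4$ is additive, and $v(\varphi(x))=v(x)(1+\varepsilon v(x))$. So $\Theta=v(x)v(y)/v(x+y)$ is $\varphi$-invariant and defines a fixed algebra map $V_R\to R'$. Composing with an $R$-linear retraction $R'\to R$ gives a fixed unital linear map $V_R\to R$. This extends to a fixed algebra map $P_R\to R$. Composing with $V\to P$, we obtain a $\varphi$-invariant $\Theta=f(x,y)\,xy/(x+y)$ defined over $R$.

The algebra $\mathrm{H}_*(\mathrm{BU};\F_2)$ is free over its Hopf subalgebra $\mathrm{H}_*(\mathrm{BSU};\F_2)$. Therefore $f=q(x)q(y)/q(x+y)$ for a series $q=1+\cdots$ over some ring containing $R$. Write $q'/q=\sum_{n\ge1}r_nx^{n-1}$. The $r_n$ are power sums in characteristic two, so $r_6=r_3^2$. Moreover $r_3\in R$, because it is the coefficient of $x^2$ in the logarithmic $y$-derivative of $f$ at $y=0$. Invariance of $\Theta$ says that the series
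\[
(x^2+cx^8)\Bigl(\frac1x+\frac{q'(x)}{q(x)}\Bigr)
\]
is additive. Its coefficient of $x^7$ is $c+r_6$, so $c=r_3^2$. But $c$ is not a square in $R$.
\end{proof}

\end{document}
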